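\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On a conjecture of Yan and Peng on Lagrangians of linear hypergraphs and Tur\'an numbers of Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_3(n,m)$ be the balanced complete $m$-partite $3$-graph on $n$ vertices. An $r$-graph $F$ on $t$ vertices is {\em $\lambda$-perfect} if no $F$-free $r$-graph has larger Lagrangian than the complete $r$-graph on $t-1$ vertices. Yan and Peng conjectured that every linear $r$-graph with sufficiently many vertices is $\lambda$-perfect. We prove their conjecture for $r=3$. We deduce that if $F$ is any Steiner triple system of sufficiently large order $t$, then $T_3(n,t-1)$ is the unique largest $F$-free $3$-graph on $n$ vertices for all large $n$. In particular, this solves the Tur\'an problem for the projective geometries $PG(d,2)$ of large dimension.
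\end{abstract}

\section{Introduction}

An {\em $r$-graph} $G$ is a family of $r$-subsets, called edges, of a finite set $V(G)$. We write $|G|$ for the number of edges, $G[U]$ for the subgraph induced by $U$, and $K_t^r$ for the complete $r$-graph of order $t$. The {\em codegree} of a pair of vertices is the number of edges containing it, and the pair is {\em covered} if this number is positive. An $r$-graph is {\em linear} if all codegrees are at most $1$. A {\em Steiner triple system} is a $3$-graph in which all codegrees equal $1$.

The {\em Tur\'an number} $ex(n,F)$ is the largest size of an $r$-graph on $n$ vertices with no copy of $F$, and the {\em Tur\'an density} is $\pi(F)=\lim_{n\to\infty}ex(n,F)/\binom nr$. Keevash \cite{Ksurvey} surveys the methods for studying them. We use the Lagrangian method.

\begin{defi}
A {\em weighting} of an $r$-graph $G$ is a nonnegative vector $\vec x=(x_v)_{v\in V(G)}$ with sum $1$. Put
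$$\lambda(G,\vec x)=\sum_{e\in G}\prod_{v\in e}x_v .$$
The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over all weightings. The {\em Lagrangian density} $\pi_\lambda(F)$ is the supremum of $r!\lambda(G)$ over all $F$-free $G$.
\end{defi}

Let $F$ have $t$ vertices. Its {\em extension} $H_t^F$ is formed by enlarging each uncovered pair of $F$ to an edge with $r-2$ new vertices of its own. Building on Motzkin and Straus \cite{MS}, Sidorenko \cite{Sid} showed that $\pi(H_t^F)=\pi_\lambda(F)$. Exact Tur\'an numbers of several families of extensions were found by Pikhurko \cite{Pik}, Brandt, Irwin and Jiang \cite{BIJ}, and Norin and Yepremyan \cite{NY2}.

Since $K_{t-1}^r$ is $F$-free, $\pi_\lambda(F)\ge r!\lambda(K_{t-1}^r)$. If equality holds, $F$ is called {\em $\lambda$-perfect}. Hefetz and Keevash \cite{HK} proved that two disjoint triples form a $\lambda$-perfect $3$-graph, and Jiang, Peng and Wu \cite{JPW} extended this to all $3$-uniform matchings. Two disjoint $r$-sets are not $\lambda$-perfect when $r\ge4$; their Lagrangian density was found by Wu, Peng and Chen \cite{WPC} for $r=4$ and by Bene Watts, Norin and Yepremyan \cite{BNY} in general. Other $\lambda$-perfect linear $3$-graphs include the paths of length $3$ and $4$ \cite{WP}, the cycle of length $3$ \cite{YP}, and their disjoint unions with matchings \cite{YP2}. Yan and Peng made the following conjecture.

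\begin{con}[Yan and Peng \cite{YP}]\label{con}
For every $r\ge3$, all linear $r$-graphs with sufficiently many vertices are $\lambda$-perfect.
\end{con}

The densest linear $3$-graphs are the Steiner triple systems. They equal their own extensions, so for them the conjecture is an ordinary Tur\'an problem. The Fano plane has density $3/4$ by de Caen and F\"uredi \cite{dCF}, and its Tur\'an number was found in \cite{FS,KS}. We know of no larger Steiner triple system whose density has been determined. For the system $PG(d,2)$ of points and lines of binary projective space, Keevash \cite{Kproj} proved
$$\frac{(2^{d+1}-3)(2^{d+1}-4)}{(2^{d+1}-2)^2}\le\pi(PG(d,2))\le
\begin{cases}1-\frac{3}{2^{2d}-1}&d\text{ odd},\\[2pt] 1-\frac{6}{(2^d-1)(2^{d+1}+1)}&d\text{ even}.\end{cases}$$
In terms of the order $t=2^{d+1}-1$, this places $1-\pi$ between $\Omega(t^{-2})$ and $O(t^{-1})$. Cioab\u a \cite{Cio} studied $d=3$, and Dash and Majumder \cite{DM} recently obtained new upper bounds over larger fields.

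We prove Conjecture \ref{con} for $r=3$, together with the corresponding exact Tur\'an theorem. Let $T_3(n,m)$ be the balanced complete $m$-partite $3$-graph on $n$ vertices.

\begin{theo}\label{main}
There is $t_0$ such that the following holds for every nonempty linear $3$-graph $F$ on $t\ge t_0$ vertices. If $n$ is sufficiently large, then $ex(n,H_t^F)=|T_3(n,t-1)|$, and $T_3(n,t-1)$ is the only extremal $3$-graph.
\end{theo}

\begin{theo}\label{lag}
Let $F$ be a linear $3$-graph on $t\ge t_0$ vertices and let $G$ be $F$-free. Then $\lambda(G)\le\lambda(K_{t-1}^3)$, with equality only if $K_{t-1}^3\subseteq G$.
\end{theo}

\begin{coro}
Every Steiner triple system $F$ of order $t\ge t_0$ has $ex(n,F)=|T_3(n,t-1)|$ for large $n$, and
$$\pi(F)=\frac{(t-2)(t-3)}{(t-1)^2}.$$
In particular, Keevash's lower bound on $\pi(PG(d,2))$ is exact for all large $d$.
\end{coro}

The plan follows \cite{HK,WPC}: bound the Lagrangian, then pass to the Tur\'an number by stability. As in \cite{WPC}, the starting point is that under an optimum weighting the link of every vertex of positive weight determines the Lagrangian. Here this forces every link to be almost complete. We sample vertices according to the weighting and embed $F$ so that it avoids the few non-edges among them. Section 3 proves the packing theorem needed for this, Section 4 proves Theorem \ref{lag}, and Section 5 proves Theorem \ref{main}.

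\section{Preliminaries}

Let $\vec x$ be a weighting of a $3$-graph $G$, viewed also as a probability measure $\mu$. An ordered triple of vertices is {\em bad} if its entries do not form an edge; this includes triples with a repeated entry. A $\mu$-random triple is bad with probability $\ell=1-6\lambda(G,\vec x)$. Put
$$c(u,v)=\mu\{w:(u,v,w)\text{ is bad}\}.$$
Part (1) below is the link identity of Frankl and R\"odl \cite{FR}.

\begin{lemma}\label{kkt}
Suppose that $\vec x$ is positive and is a local maximum of $\lambda(G,\cdot)$. Then
\\{\rm(1)} $\sum_vx_vc(u,v)=\ell$ for every $u$;
\\{\rm(2)} $\operatorname{dist}(u,v)=\sqrt{1-c(u,v)}$ satisfies the triangle inequality.
\end{lemma}
\begin{proof}
All partial derivatives equal $3\lambda(G,\vec x)$, which is (1). The Hessian has entries $1-c(u,v)$, so $z^Tcz\ge0$ whenever $\sum z_v=0$. For such $z$, (1) gives $(z+s\vec x)^Tc(z+s\vec x)=z^Tcz+s^2\ell\ge0$. Hence $c$ is the Gram matrix of unit vectors $\xi_v$, and $\operatorname{dist}(u,v)=\|\xi_u-\xi_v\|/\sqrt2$.
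\end{proof}

We need the local lemma for permutations \cite{ES,LS}. The following form is \cite[Theorem 1.1]{HS}, with each event given twice its probability as weight.

\begin{lemma}\label{lll}
Consider independent uniformly random bijections, and a family of events each prescribing at most three of their values. Suppose that for each element of a domain or range, the events mentioning it have total probability at most $1/20$. Then with positive probability none of the events occurs.
\end{lemma}

The next lemma uses a moving barrier, an idea of Batson, Spielman and Srivastava \cite{BSS}.

\begin{lemma}\label{barrier}
Let $I$ be a finite set, and let $g,p,\theta>0$ satisfy $6ps\le g$ and $8p\theta|I|\le g^2$. In each of $s$ steps we choose from a finite set of options, each carrying a vector $\xi\in[0,\theta]^I$. Suppose that, whenever the sum of the vectors chosen so far lies in $[0,2g]^I$, the set of options is nonempty and each $\xi_b$ has average at most $p$ over it. Then we can keep the sum in $[0,2g]^I$ throughout.
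\end{lemma}
\begin{proof}
After $j$ steps let $g_b$ be $g+6pj$ minus coordinate $b$ of the sum. We maintain $g_b>0$ and $\sum_bg_b^{-2}\le|I|/g^2$. Reject the options having $\xi_b>g_b/2$ for some $b$. Their proportion is at most
$$\sum_{b:\,g_b<2\theta}2p/g_b\le4p\theta\sum_bg_b^{-2}\le1/2 .$$
So $\xi_b$ has average at most $2p$ over the other options. As $(1-y)^{-2}\le1+6y$ on $[0,1/2]$, the average of $(g_b+6p-\xi_b)^{-2}$ is at most $(g_b+6p)^{-2}(1+12p/g_b)\le g_b^{-2}$. Hence some option maintains both conditions.
\end{proof}

\section{Packing linear 3-graphs}

Let $F$ be a linear $3$-graph on a set $A$. We call its vertices {\em points} and its edges {\em lines}. A {\em packing} of $F$ with a $3$-graph $Q$ is an injection $A\to V(Q)$ that maps no line onto an edge of $Q$. Write $N_Q(u,v)=\{w:uvw\in Q\}$.

\begin{theo}\label{pack}
Let $\eps>0$ and let $t$ be sufficiently large. Let $Q$ be a $3$-graph on $N\le t/\eps$ vertices, with all codegrees at most $(1-\eps)N$, such that
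$$N+1>t+\eps|Q|/t .$$
Then every linear $3$-graph on $t$ points packs with $Q$.
\end{theo}

An early result of this kind is Teirlinck's theorem \cite{Tei} that two Steiner triple systems of the same order at least $7$ can be made disjoint. The local lemma gives packings when the degrees of $Q$ are a small multiple of $t$ \cite{LS}. The conflict-free matching theorems \cite{DP,GJKKL} allow larger degrees, but require a polynomial saving in the codegrees, which we do not have. We first construct an almost complete packing and then repair it.

\subsection{Almost complete packings}

We use a nibble \cite{AKPSS,Rodl} with compensating weights, in the manner of Johansson's method (see \cite{FM}). Partial maps are identified with sets of pairs. Asymptotic estimates are uniform over sets of any fixed size.

Fix $C,\gamma,\eta>0$ and let $n\to\infty$. Let $F$ be linear on a set $A$ of $n$ points. Let $W,T$ be disjoint sets with $|W|\le(1-\gamma)n$ and $|T|=O(n)$. Let $L$ be a $3$-graph on $W\cup T$ with degrees at most $Cn$ and codegrees $o(n)$. Let $J$ be a graph on $W$ of bounded degree, none of whose edges is covered in $L$. For $e\in J$ let $f_e$ be a symmetric nonnegative function on $A^2$. Assume that these functions are uniformly bounded and that, for each fixed $d$,
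\begin{equation}\label{typ}
\sum_{a\in A}\prod_{j=1}^df_{e_j}(a,b_j)=(1+o(1))n
\end{equation}
for all $e_1,\dots,e_d\in J$ and all distinct points $b_1,\dots,b_d$. For $\tau\subseteq(W\cup T)\times A$, let $\kappa(\tau)$ be the product of $f_{uv}(a,b)$ over all $\{(u,a),(v,b)\}\subseteq\tau$ with $uv\in J$.

\begin{lemma}\label{nibble}
There is a random partial injection $\sigma$ from $W$ to $A$ such that:
\\{\rm(a)} $\sigma$ maps no edge of $L$ onto a line, and $\kappa(\sigma)>0$;
\\{\rm(b)} each $v\in W$ is outside the domain with probability at most $\eta$;
\\{\rm(c)} $\Prob(\tau\subseteq\sigma)\le(\kappa(\tau)+o(1))n^{-|\tau|}$ for every $\tau$ of bounded size;
\\{\rm(d)} for each point $a$, with probability $1-o(1)$, at least $e^{-C}|T|-o(n)$ vertices $v\in T$ lie in no edge $vyz\in L$ with $\{a,\sigma(y),\sigma(z)\}\in F$.
\end{lemma}

\begin{proof}
Split $W$ at random into $k_0$ parts of nearly equal size, where $k_0$ is a large constant. Refine this by a proper colouring of $J$ into boundedly many classes $W_1,\dots,W_k$, and put $W_{k+1}=T$. The partition is fixed until the last paragraph of the proof.

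For $v\in W_i$, a {\em blocker} of $(v,a)$ is a set $\{(y,b),(z,c)\}$ such that $y,z$ lie in classes before $W_i$, $vyz\in L$ and $abc\in F$. Write their number as $h(v,a)n^2$, so that $h(v,a)\le C$. Put $q_1=1$ and $q_{i+1}=q_i\exp(-|W_i|/(q_in))$ for $i\le k$. Then $q_{i+1}\ge q_i-|W_i|/n$, so all $q_i\ge\gamma$.

We build $\sigma$ in $k$ rounds; it need not be injective until the end. At the start of round $i$, call a point {\em free} if no vertex has taken it. For $v\in W_i$ put
$$g(v,a)=e^{h(v,a)}\prod_yf_{vy}(a,\sigma(y)),$$
where $y$ runs over the $J$-neighbours of $v$ in earlier classes. We put $g(v,a)=0$ instead if one of these has no point or if $\sigma$ contains a blocker of $(v,a)$. Let $Z_v=q_i^{-1}\sum_{a\text{ free}}g(v,a)$. Independently, each $v\in W_i$ takes the free point $a$ with probability
$$p(v,a)=\frac{g(v,a)}{q_i\max(n,Z_v)},$$
and takes no point with the remaining probability. We define $g$ in the same way for $i=k+1$, but place no vertex of $T$. Since $p(v,a)=O(1/n)$, every bounded $\tau$ satisfies
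\begin{equation}\label{crude}
\Prob(\tau\subseteq\sigma)=O(n^{-|\tau|}).
\end{equation}

A {\em pattern} is a partial injection containing no blocker of any of its members. Let $\tau$ be a bounded pattern on the classes before $W_i$, and let $B$ be a bounded set of points not used by $\tau$. Let $\mathcal E=\mathcal E_i(\tau,B)$ be the event that $\tau\subseteq\sigma$ and all points of $B$ are free at the start of round $i$. We prove by induction on $i\le k+1$ that
\begin{equation}\label{ind}
\Prob(\mathcal E)=(\kappa(\tau)q_i^{|B|}+o(1))n^{-|\tau|}.
\end{equation}
This is clear for $i=1$. Assume it for $i$.

\medskip
{\em Step 1. Avoiding blockers.} Let $X\subseteq W_i\times A$ be bounded. Suppose that $\tau$ uses no point of $X$ and contains no blocker of a member of $X$. Let $\mathcal B$ be the set of all blockers of members of $X$, and let $h=|\mathcal B|/n^2$. We claim that
\begin{equation}\label{poisson}
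\Prob(\mathcal E,\ \sigma\text{ contains no member of }\mathcal B)=(\kappa(\tau)q_i^{|B|}e^{-h}+o(1))n^{-|\tau|}.
\end{equation}
Say that $D\in\mathcal B$ {\em touches} a bounded set $\rho$ of pairs if a vertex of $D$ is equal or $J$-adjacent to a vertex of $\rho$, or if a point of $D$ occurs in $\rho$, $X$ or $B$, or lies on a line with two points of $\rho$. A given pair $(y,b)$ occurs in $o(n)$ members of $\mathcal B$, a given vertex in $o(n^2)$, and a given point in $O(n)$. So $\sum_{D\in\mathcal B}n^{-|D\setminus\rho|}=O(1)$, and the members that touch $\rho$ but are not contained in it contribute $o(1)$ to this sum.

Fix $s$, and consider sequences $D_1,\dots,D_s$ of distinct members of $\mathcal B$. Call one {\em clean} if no $D_j$ touches $\tau\cup D_1\cup\dots\cup D_{j-1}$. There are $(h^s+o(1))n^{2s}$ clean sequences. For each of them $\tau\cup\bigcup D_j$ is a pattern avoiding $B$, with the same value of $\kappa$ as $\tau$, so (\ref{ind}) applies to it.

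In any other sequence, take the first $D_j$ that touches the union before it. If $D_j$ is contained in that union, it meets some earlier $D_{j'}$; move $D_{j'}$ to just after $D_j$. In either case some term now touches the union before it without being contained in it. By (\ref{crude}), the probabilities $\Prob(\tau\cup\bigcup D_j\subseteq\sigma)$ sum to $o(n^{-|\tau|})$ over these sequences.

Thus the $s$th factorial moment, on $\mathcal E$, of the number of members of $\mathcal B$ in $\sigma$ is $(\kappa(\tau)q_i^{|B|}h^s+o(1))n^{-|\tau|}$. The Bonferroni inequalities give (\ref{poisson}).

\medskip
{\em Step 2. Products of weights.} Let $X$ be as in Step 1. Suppose further that either its points are distinct, or $X=\{(v,a),(v',a)\}$, where $v,v'$ have no common $J$-neighbour and their links in $L$ share $o(n)$ pairs. In both cases $h=\sum_Xh(v,a)+o(1)$. We claim that
\begin{equation}\label{prod}
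\E\Big[1_{\mathcal E}\prod_{(v,a)\in X}g(v,a)\Big]=(\kappa(\tau\cup X)q_i^{|B|}+o(1))n^{-|\tau|}.
\end{equation}
Let $Y$ consist of the earlier $J$-neighbours of vertices of $X$ that are outside the domain of $\tau$. Sum over the extensions $\tau'$ of $\tau$ to $Y$. For all but $O(n^{|Y|-1})$ of them, the new points are distinct, do not occur in $\tau$, $X$ or $B$, and lie on no line with two other points of $\tau'\cup X$. Apply (\ref{poisson}) to these and (\ref{crude}) to the rest. The left side of (\ref{prod}) becomes
$$q_i^{|B|}n^{-|\tau|-|Y|}\sum_{\tau'}\kappa(\tau'\cup X)+o(n^{-|\tau|}).$$
Now sum out the vertices of $Y$ one at a time, using (\ref{typ}).

\medskip
{\em Step 3. Concentration.} For $v\in W_i$ and for a point $a$ not used by $\tau$, we have
\begin{equation}\label{conc}
\E\big[1_{\mathcal E}(Z_v-n)^2\big]+\E\Big[1_{\mathcal E}\Big(\sum_{u\in W_i}g(u,a)-|W_i|\Big)^2\Big]=o(n^{2-|\tau|}).
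\end{equation}
To see this, expand both squares. In the first, apply (\ref{prod}) with the one or two points concerned added to $B$, and sum using (\ref{typ}). We need to omit only $O(1)$ points and the diagonal. In the second, all but $o(n)$ vertices $u$ have no $J$-neighbour in $\tau$ and no blocker of $(u,a)$ in $\tau$. The sizes of the pairwise intersections of links in $L$ sum to $o(n^3)$, so (\ref{prod}) applies, with $\kappa(\tau\cup X)=\kappa(\tau)$, to all but $o(n^2)$ pairs $u,u'$. The omitted terms are negligible by (\ref{crude}).

\medskip
{\em Step 4. The induction.} Write a pattern on $W_1\cup\dots\cup W_i$ as $\tau\cup X$, where $X$ is its part on $W_i$. Let $B'$ consist of $B$ and the points of $X$. Then $\mathcal E_{i+1}(\tau\cup X,B)$ has probability
$$\E\Big[1_{\mathcal E_i(\tau,B')}\prod_{(v,a)\in X}p(v,a)\prod_{u}\Big(1-\sum_{b\in B}p(u,b)\Big)\Big],$$
where $u$ runs over the vertices of $W_i$ not in $X$. By (\ref{conc}), with total error $o(n^{-|\tau|-|X|})$, we may replace each $p(v,a)$ in the first product by $g(v,a)/(q_in)$, and the second product by $(q_{i+1}/q_i)^{|B|}$. Now (\ref{prod}) gives (\ref{ind}) for $i+1$.

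\medskip
Every partial injection contained in $\sigma$ is a pattern, so (\ref{ind}) gives the bound in (c) for partial injections. Property (d) follows from (\ref{conc}) with $i=k+1$ and $\tau=B=\emptyset$, because $g\le e^C$ on $T$.

Finally, remove from the domain all vertices that share a point, and all vertices of edges of $L$ mapped onto lines. Then (a), (c) and (d) hold. By (\ref{conc}), a given $v\in W_i$ shares its point with probability at most $|W_i|/(\gamma n)+o(1)$. An edge of $L$ can be mapped onto a line only if two of its vertices lie in one class, and then this has probability at most $(1+o(1))/n$. Over the random partition, the expected number of such edges through $v$ is at most $3Cn/k_0$. By (\ref{ind}), $v$ took no point with probability $o(1)$. So (b) holds when $k_0$ is large.
\end{proof}

\subsection{Repairing a partial packing}

A {\em partial packing} $\phi$ is a packing with $Q$ of an induced subgraph of $F$, whose points are called {\em filled}. A line $abc$ {\em blocks} a vertex $v$ at $a$ if $b,c$ are filled and $v\phi(b)\phi(c)\in Q$. Given a set $T$ of unused vertices, put
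$$\omega(y,z)=|N_Q(y,z)\cap T|/|T|.$$
The {\em load} $\Lambda(a)$ is the sum of $\omega(\phi(b),\phi(c))$ over the lines $abc$ with $b,c$ filled. It is the average number of lines blocking a vertex of $T$ at $a$. These definitions apply whether or not $a$ is filled.

\begin{lemma}\label{repair}
For all $C,\nu>0$ and $0<\zeta\le1/8$ there is $\beta\in(0,1/100)$ with the following property. Let $|A|=t$, let $Q$ have degrees at most $Ct$, and let $\phi,T$ be as above with $|T|\ge\nu t$. Let $A_0$ be a set of filled points such that all loads of $\phi|_{A_0}$ are at most $1/8$. Call $a\notin A_0$ {\em poor} if fewer than $\zeta|T|$ vertices of $T$ are unblocked at $a$, and let $\Sigma$ be the total load of the poor points. Let $U$ be a set of unfilled points with $|U|+|A_0|+\Sigma\le\beta t$.

Then we can obtain a partial packing by emptying at most $\Sigma/\beta$ points and filling at most $|U|+\Sigma/\beta$ points, including $U$ and all emptied points, with vertices of $T$. If the vertices of $T$ have degrees at most $\beta t$, we can also ensure that no load increases by more than $\zeta$.
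\end{lemma}

\begin{proof}
Put $g=\zeta/8$, $p=8C/(\zeta\nu^2t)$, $\theta=g^2/(8pt)$ and $D=2C/(\theta\nu)$, and take $\beta$ small in terms of $C,\nu,\zeta$. Call a pair {\em tight} if $\omega(y,z)>\theta$. Since $\sum_z\omega(y,z)\le2C/\nu$, each vertex is in at most $D$ tight pairs. For the same reason, $\omega(v,y)$ has average at most $p$ when $y$ is fixed and $v$ ranges over at least $\zeta|T|/4$ vertices. There are at most $2\Sigma$ poor points.

First empty all poor points, and then fill them one at a time. Call a point {\em fixed} if it is in $A_0$ or has been filled in this phase. The options for $a$ are the unused $v\in T$ such that:
\begin{itemize}
\item $v$ is not tight with the vertex at any fixed point;
\item $v$ is not blocked at $a$ by a line with a newly filled point or with two points of $A_0$;
\item at most $8\Lambda(a)$ lines block $v$ at $a$ under the original $\phi$.
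\end{itemize}
After choosing $v$, empty one non-fixed point on each line that blocks it, and every point holding a vertex tight with $v$. The option $v$ carries the vector $\xi\in[0,\theta]^A$ with $\xi_b=\omega(v,\phi(c))$ if $abc$ is a line and $c$ holds a vertex not tight with $v$, and $\xi_b=0$ otherwise.

The sum of the chosen vectors bounds the load that comes from lines with a newly filled point. While it lies in $[0,2g]^A$, the proportion of $T$ excluded from the options is at most
$$(D+1)(2\Sigma+|A_0|)/|T|+2g+1/8+1/8\le1/2 .$$
So Lemma \ref{barrier} completes this phase. At most $(10+2D)\Sigma$ points are poor or have been emptied.

Now fill the remaining emptied points and the remaining points of $U$. Let $I$ be the set of these points; none of them is poor or in $A_0$. The options are the unused vertices of $T$ that are currently unblocked, and $\xi\in[0,1]^I$ is the increase in the loads. While the total increase lies in $[0,2g]^I$, at least $(\zeta-4g)|T|=\zeta|T|/2$ vertices are unblocked, and at most $\zeta|T|/4$ have been used. As $|I|/t$ is small, Lemma \ref{barrier} applies with $1$ in place of $\theta$.

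Under the last hypothesis no vertex of $T$ is in a tight pair. In the second phase we may then use vectors in $[0,\theta]^A$, and every load increases by at most $4g$ in total.
\end{proof}

\subsection{Proof of Theorem \ref{pack}}

Suppose that for some $\eps<1/8$ there are counterexamples with $t\to\infty$. Put $h=|Q|/t\le t/\eps^2$ and $C=6/\eps^3$. Delete the vertices of degree more than $Ct$. There are at most $3h/C\le\min(\eps h/2,\eps t/2)$ of them. We keep the name $Q$ for the remaining $3$-graph; each $N_Q(u,v)$ misses at least $\eps t/2$ of its vertices. Passing to a subsequence leaves two cases.

\medskip
Case 1. $h=o(t)$.

Let $\zeta=\eps^2/1000$ and $\nu=1/2$, and take $\beta$ from Lemma \ref{repair}. Let $P$ be the set of vertices of degree more than $\beta t$ and let $T$ be the rest. Then $|P|\le3h/\beta=o(t)$. Apply Lemma \ref{nibble} with $W=P$, $L=Q[P]$, $J$ empty and $\eta=\eps\beta/12$. We do not need (d). Put $\phi=\sigma^{-1}$ and $A_0=\emptyset$.

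Write $\Lambda(a)=\sum_{e\ni a}X_e$ as a sum over lines. Each $X_e$ is at most $1-2\zeta$, while a poor point has $\Lambda(a)>1-\zeta$. So a poor point satisfies $\zeta\Lambda(a)\le\sum_{e\ne e'}X_eX_{e'}$. Since $\sum_{y,z\in P}\omega(y,z)=O(|P|)$, property (c) gives
$$\E\Sigma=O\big(t(|P|/t)^2\big)=o(|P|).$$
Fix an outcome in which $\Sigma/\beta$ plus the number of unplaced vertices of $P$ is at most $2\eta|P|\le\eps h/2$. The loads sum to $O(|P|)$, so the set $U$ of unfilled points of load more than $\zeta$ has size $o(t)$.

Apply Lemma \ref{repair}. There remain $n'=t-o(t)$ unfilled points, each of load at most $2\zeta$. The vertices of $P$ still in use, together with $T$, number at least $N-\eps h>t-1$. So we can choose $n'$ unused vertices of $T$ and assign them to the unfilled points by a random bijection.

Consider the events that prescribe the images of the unfilled points of a line so as to create an edge of $Q$. Those mentioning a given vertex have total probability at most $\beta t/(n'-2)$. For a given point, the lines with two filled points contribute at most $2\zeta|T|/n'\le1/100$. The $o(t)$ lines with one filled point contribute $O(1/t)$ each. The other lines contribute $O(t|Q|/t^3)=o(1)$ in total. Lemma \ref{lll} gives a packing, a contradiction.

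\medskip
Case 2. $h=\Omega(t)$.

Now $Q$ has at least $(1+2\alpha)t$ vertices, for a constant $0<\alpha\le\eps/4$. We first separate the codegrees by scale. Let $\pi_t$ be the measure that has a mass $d/t^2$ at $d/t$ for each pair of codegree $d$. These measures have bounded mass and support, so we may assume that they converge weakly. The limit gives $(0,\theta]$ a mass tending to $0$ with $\theta$. Hence, if $\theta_t\to0$ slowly enough,
$$\lim_{\theta\to0}\ \limsup_{t\to\infty}|Q_\theta|/t^2=0,$$
where $Q_\theta$ consists of the edges containing a pair of codegree in $[\theta_tt,\theta t]$. Call a pair {\em light} if its codegree is less than $\theta_tt$.

Put $\zeta=e^{-2C}/4$ and fix $\theta$ with $|Q_\theta|\le\zeta t^2/100$. Let $T$ consist of $\lceil\nu t\rceil$ vertices of degree at most $\zeta t/10$ in $Q_\theta$. Let $V'$ be the set of vertices outside $T$ that have codegree at most $\theta t$ with every vertex of $T$. We fix $\nu>0$ so small that $V'$ omits at most $\alpha t$ vertices. Take $\beta$ from Lemma \ref{repair}, and then choose constants
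$$\beta\gg\eta\gg\theta'\gg\gamma>0$$
with $|Q_{\theta'}|\le\eta t^2$. From now on, constants in $O(\cdot)$ do not depend on $\eta,\theta',\gamma$.

\medskip
{\em Anchors.} Put each point in a set $A_1$ independently with probability $\gamma$, and give it an independent uniform label $\phi_0(a)\in V'$. For a point $a$, the contributions $X_e$ of the lines $e\ni a$ to its load under $\phi_0$ are independent, and $\sum_e\E X_e\le C\gamma^2$. Let $j_a$ be the least number of these lines whose removal leaves load at most $1/8$. If $j_a\ge j\ge1$, then $\sum_e\min(1,8jX_e)\ge j$. By the Chernoff bound this has probability at most $(8eC\gamma^2)^j$, so $\E j_a=O(\gamma^2)$.

The expected numbers of repeated labels and of lines mapped onto edges of $Q$ are $O(\gamma^2t)$. So with probability at least $1/2$ there is $A_0\subseteq A_1$ with $|A_1\setminus A_0|=O(\gamma^2t)$ such that $\phi_0|_{A_0}$ is a partial packing with all loads at most $1/8$. Call its vertices {\em anchors}.

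For distinct $u,v\in V'$ put $\rho_{uv}=\gamma|V'\setminus N_Q(u,v)|/|V'|\ge\gamma\eps^2/4$. Let $f_{uv}(a,b)=1$ if $a=b$ or no line contains $a,b$. If $abc$ is a line, let
$$f_{uv}(a,b)=\begin{cases}1/\rho_{uv}&\text{if $c\in A_1$ and $\phi_0(c)\notin N_Q(u,v)$},\\0&\text{otherwise}.\end{cases}$$
Each value has mean $1$. Fix pairs $e_1,\dots,e_d$ and distinct points $b_1,\dots,b_d$. For $a\notin\{b_1,\dots,b_d\}$, the values $f_{e_j}(a,b_j)$ and the event $a\notin A_1$ are independent, since they depend on different points. Moreover, each point affects at most $d+1$ terms of $\sum_{a\notin A_1}\prod_jf_{e_j}(a,b_j)$. By the bounded differences inequality and a union bound, with probability $1-o(1)$ all these sums are $(1-\gamma+o(1))t$, for all $d$ up to a slowly growing bound. Fix an outcome for which this holds, $A_0$ exists, and $n=|A\setminus A_1|=(1-\gamma+o(1))t$.

\medskip
{\em The main part.} Choose $W\subseteq V'$ of size $\lfloor(1-\gamma)n\rfloor$ containing no label. Let $J$ consist of the pairs in $W$ of codegree more than $\theta't$, and let $L$ consist of the edges of $Q[W\cup T]$ all of whose pairs are light. Apply Lemma \ref{nibble} to $F[A\setminus A_1]$, with $2C$ in place of $C$, and combine $\sigma^{-1}$ with $\phi_0|_{A_0}$.

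By (a) and the definition of $f$, an edge of $Q$ that is the image of a line is not in $L$ and contains no edge of $J$. So it is in $Q_{\theta'}$ or contains one or two anchors. There are $O(\eta t^2)$ such edges, and by (c) each is the image of a line with probability $O(1/t)$. Empty a point outside $A_0$ on every offending line. This gives a partial packing $\phi$ whose set $U$ of unfilled points has $\E|U|=O(\eta t)$.

\medskip
{\em The poor points.} Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ comes from the light pairs in $W$. Pairs containing an anchor contribute $O(\gamma t)$ to the sum of all loads. Pairs of codegree in $[\theta_tt,\theta't]$ contribute $O(\eta t)$. Each of the $O(t/\theta')$ edges of $J$ can load only a point of $A_1$, and by (c) it loads a point of $A_1\setminus A_0$ with probability $O(\gamma)$. Hence
\begin{equation}\label{l2}
\E\sum_{a\notin A_0}\Lambda_2(a)=O(\eta t).
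\end{equation}

Let $0\le\omega'\le\omega$ be supported on the light pairs in $W$. For $a\in A$, let $Y$ be the sum of $\omega'(y,z)$ over the pairs with $\{a,\sigma(y),\sigma(z)\}\in F$. For every fixed $j$, (c) gives
\begin{equation}\label{mom}
\E Y^j\le\Big(\frac1n\sum_{\{y,z\}}\omega'(y,z)\Big)^j+o(1).
\end{equation}
Indeed, two pairs counted in $Y$ are equal or disjoint. Terms with a repeated pair contribute $o(1)$ because $\max\omega'=o(1)$. Terms with two pairs joined in $J$ contribute $o(1)$ because $\sum_z\omega'(y,z)=O(1)$. All other terms have $\kappa=1$.

Taking $\omega'=\omega$ on light pairs gives $\E\Lambda_1(a)^2=O(1)$. Next take $\omega'(y,z)=|N_{Q_\theta}(y,z)\cap T|/|T|$ on light pairs. By the choice of $T$, the bracket in (\ref{mom}) is at most $\zeta/5$. As $j$ is arbitrary, $Y\le\zeta$ with probability $1-o(1)$.

An edge of $Q$ formed by a vertex of $T$ and a light pair in $W$ lies in $L\cup Q_\theta$. So by (d), for each $a\notin A_1$, with probability $1-o(1)$ the light pairs in $W$ leave at least $2\zeta|T|$ vertices of $T$ unblocked at $a$. In that event $a$ is poor only if $\Lambda_2(a)>\zeta$. By (\ref{l2}), the expected number of poor points is $O(\eta t)$. The Cauchy--Schwarz inequality for $\Lambda_1$, together with (\ref{l2}), now gives $\E\Sigma=O(\sqrt\eta\,t)$.

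Thus $|U|+|A_0|+\Sigma\le\beta t$ in some outcome, and Lemma \ref{repair} completes $\phi$ to a packing. This contradiction proves the theorem. \qed

\section{Lagrangians of 3-graphs without a given linear 3-graph}

We first record a simpler packing lemma, in which some triples are required to be lines.

\begin{lemma}\label{petals}
There is $\delta>0$ such that the following holds for large $t$. Let $F$ be an edge-maximal linear $3$-graph on $t$ points. Let $Q$ be a $3$-graph on $t$ vertices, let $Z\subseteq V(Q)$ have size at most $1$, and suppose that the vertices outside $Z$ have degrees at most $\delta t$. Let $P_1,\dots,P_k$, where $k\le\delta t$, be disjoint $(3-|Z|)$-sets outside $Z$ with $Z\cup P_i\notin Q$. Then there is a packing in which each $Z\cup P_i$ is the image of a line.
\end{lemma}
\begin{proof}
The uncovered pairs of $F$ form a triangle-free graph, so $|F|\ge t^2/12-t/6$. Hence $F$ has $q=\lfloor t/20\rfloor$ disjoint lines, and also $q$ lines through one point. Fix such a sunflower with kernel of size $|Z|$. Greedily extend $P_1,\dots,P_k$ to $q$ sets with the same properties, and order each petal and each $P_i$. Map the kernel to $Z$, the petals to the $P_i$ by a random bijection, and the other points to the other vertices by an independent random bijection.

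A line outside the sunflower meets each petal at most once. Prescribing the images of its points therefore prescribes three values of the bijections, or two if it meets the kernel. An edge of $Q$ is the image of such a line with probability $O(1/t)$, so the events at an element of a range have total probability $O(\delta)$. An element of a domain meets $O(t)$ such lines missing the kernel and at most one meeting it. As $|Q|\le\delta t^2$, its events also have total probability $O(\delta)$. Apply Lemma \ref{lll}.
\end{proof}

Put $\lambda_0=\lambda(K_{t-1}^3)=\binom{t-1}3/(t-1)^3$. Let $D(G,\vec x)$ be the minimum, over all partitions of $V(G)$ into $t-1$ possibly empty parts, of the total weight of the edges with at least two vertices in one part. Here the weight of $e$ is $\prod_{v\in e}x_v$.

\begin{theo}\label{local}
Let $t$ be sufficiently large, let $F$ be a linear $3$-graph on $t$ points, and let $G$ be $F$-free. Let $\vec x$ be a positive weighting that is a local maximum of $\lambda(G,\cdot)$. If $\lambda(G,\vec x)\ge\lambda_0-\xi$ with $0\le\xi\le t^{-4}$, then $D(G,\vec x)\le\xi$.
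\end{theo}

\begin{proof}
We may assume that $F$ is edge-maximal. Take $\delta$ from Lemma \ref{petals} and absolute constants
$$\delta\gg1/K\gg\gamma\gg\eps>0 .$$
Constants in $O(\cdot)$ do not depend on them. We use the notation of Section 2. Since $\ell\le4/t$, Lemma \ref{kkt}(1) gives $\mu\{v:c(u,v)\ge1/2\}\le8/t$ for every $u$.

Call two vertices, possibly equal, {\em close} if their distance is at most $\sqrt\eps$. The {\em ball} of $v$ is the set of vertices close to it. Choose a maximal set of vertices $v_1,\dots,v_m$ whose balls have measure at least $1/(100t)$ and whose mutual distances exceed $4\sqrt\eps$. Their balls are the {\em cores}. Assign each vertex within distance $4\sqrt\eps$ of some $v_i$ to a nearest $v_i$. This gives disjoint {\em clouds} $V_1,\dots,V_m$; let $V_0$ be the set of remaining vertices. By Lemma \ref{kkt}(2) and maximality:
\begin{itemize}
\item $c\ge1-64\eps$ inside a cloud, and $1/(100t)\le\mu(V_i)\le8/t$ for $i\ge1$;
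\item a vertex close to a vertex of the $i$th core lies in $V_i$;
\item the ball of a vertex of $V_0$ has measure less than $1/(100t)$.
\end{itemize}

Let $S/t^2$ be the probability that a random triple is an edge and has two entries in one cloud. Let $B/t^2$ be the probability that it is bad and has no two entries in one cloud. Put $R=t\mu(V_0)$ and $E=6\xi t^2\le1/t$. Note that $S=O(\eps t)$. With $\psi(y)=3y^2-2y^3$ we have
$$\ell+S/t^2=\sum_{i=1}^m\psi(\mu(V_i))+B/t^2 .$$
Let $y=1/(t-1)$, so that $\ell\le(t-1)\psi(y)+E/t^2$. The function $\psi$ is convex on $[0,1/2]$. Bounding it by its tangent at $y$, we get
$$(t-1-m)(3y^2-4y^3)\le(S+E-B)/t^2+\psi'(y)R/t .$$
Since $2/t^2\le3y^2-4y^3\le4/t^2$ and $\psi'(y)\le7/t$, it follows that
\begin{equation}\label{count}
m\ge t-1+B/4-(S+E)/2-4R .
\end{equation}
If $R=0$, $m\le t-1$ and $S\le E$, then the clouds show that $D(G,\vec x)\le\xi$. We assume otherwise and find a copy of $F$ in $G$.

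Say that a random list of vertices has {\em intensity} at most $a$ if every $v$ occurs in it at most $ax_v$ times in expectation. In both cases below we choose {\em representatives} $u_1,\dots,u_m$ independently, with $u_i$ drawn from $\mu$ conditioned on the $i$th core. Together they have intensity at most $100t$.

\medskip
Case 1. $S\le\max(E,B/8,R)$.

Put $k=\lceil40R\rceil$. By (\ref{count}), $m\ge t-1+B/8-5R-1/t$. If $R=0$, then also $m\ge t$: otherwise our assumption gives $E<S\le B/8$, and (\ref{count}) gives $m>t-1$. Whether or not $R=0$, we obtain
\begin{equation}\label{slack}
m+k/2+1-t\ge(1+B+k)/16 .
\end{equation}
Form a list of independent vertices: first $k_0=\lceil\eps t/100\rceil$ {\em seeds} drawn from $\mu$, then the representatives, and then $z_1,\dots,z_k$ drawn from $\mu$ conditioned on $V_0$. Keep an entry unless it is close to, or in the same cloud as, an entry kept earlier. Let $W$ be the set of kept entries, let $N=|W|\le150t$, and let $Q$ be the complement of $G[W]$.

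Every cloud contains exactly one kept entry. Each $z_j$ is rejected with probability at most $k_0/(100t)+(k-1)/(100R)\le1/2$. So $\E N\ge m+k/2$. The expected number of edges of $Q$ containing no $z_j$ is $O(Bt)$. The entries other than a given $z_j$ have intensity at most $150t$, so by Lemma \ref{kkt}(1), $z_j$ lies in $O(t^2\ell)=O(t)$ edges of $Q$ in expectation. Hence (\ref{slack}) gives, for any small enough constant $\eps'>0$,
$$\E\big[N+1-t-\eps'|Q|/t\big]\ge1/16 .$$
The quantity in brackets is therefore positive with probability $\Omega(1/t)$.

Given the earlier seeds, a seed is rejected with probability at most $8k_0/t\le\eps/10$. If two entries are not close, each other seed forms an edge of $G$ with them with probability more than $\eps$. So with probability $1-e^{-\Omega_\eps(t)}$, at most $\eps k_0/4$ seeds are rejected and every pair in $W$ forms an edge of $G$ with at least $\eps k_0/2$ seeds. In that event the codegrees of $Q$ are at most $N-\eps k_0/4$. If $\eps'$ is small, some outcome thus satisfies all hypotheses of Theorem \ref{pack} with parameter $\eps'$. Hence $F\subseteq G$.

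\medskip
Case 2. $S>\max(E,B/8,R)$.

Now $m\ge t-1-5S$ and $B<8S$. We gain the missing vertices from edges that meet a cloud twice. For a vertex $w$, let $s_w$ be the probability that two random vertices lie in one cloud and form an edge with $w$. Then $\sum_wx_ws_w\ge S/(3t^2)$. We define a set $Z$, a number $S^*$ and a random {\em petal}.

If $s_w\le\gamma/t$ for all $w$, let $Z=\emptyset$ and $S^*=S$. A petal is a random triple $(u,u',w)$ conditioned on being an edge with $u,u'$ in one cloud. Its last entry has intensity at most $3\gamma t/S$, and each of the others has intensity at most $(8/t)\cdot64\eps\cdot3t^2/S\le3\gamma t/S$.

If $s_w>\gamma/t$ for some $w$, let $Z=\{w\}$ and $S^*=\gamma^2t/2$. A petal is a random pair conditioned on lying in one cloud and forming an edge with $w$. It has intensity at most $16/\gamma$.

In both situations $S\le S^*\le\gamma^2t/2$, and a petal has intensity at most $9\gamma t/S^*$. Take $k=\lceil KS^*\rceil\le\delta t$ independent petals. Any $k-1$ of them have total intensity at most $9\gamma Kt\le t$. Call the petals and the representatives {\em units}. A {\em conflict} is a bad triple of entries from three different units, no two of them in one cloud. Discard
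\begin{enumerate}
\item[(i)] each petal with an entry equal to, or in the same cloud as, an entry of another petal;
\item[(ii)] each unit in more than $\delta t/2$ conflicts;
\item[(iii)] if $Z=\{w\}$, each unit in more than $\delta t/2$ bad triples formed by $w$ and entries of two different units.
\end{enumerate}

In expectation, (i) discards $O(\gamma Kk)$ units. A given petal is in $O(\gamma tB/S^*)=O(\gamma t)$ conflicts in expectation, and the representatives alone form $O(Bt)$. So (ii) discards $O((\gamma k+S^*)/\delta)$ units in expectation. When (iii) applies, $k$ tends to infinity with $t$ and the units have total intensity $O(t)$. By Lemma \ref{kkt}(1), the expected number of triples in (iii) is $O(t)$, so it discards $O(1/\delta)$ units in expectation. It discards every unit containing $w$. Altogether the expected number of discarded units is at most $k/4$.

Now also discard the representative of each cloud that meets a surviving petal. A petal has more vertices than the number of clouds it meets. So the set $W$ formed by $Z$ and the surviving units satisfies
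$$\E|W|\ge m+3k/4>t-1 .$$
Fix an outcome with $|W|\ge t$, and discard representatives until $|W|=t$. Let $Q$ consist of the non-edges of $G$ in $W$ that meet each petal at most once. By (i)--(iii), the vertices outside $Z$ have degrees at most $\delta t$ in $Q$. Lemma \ref{petals} gives a packing in which each petal, together with $Z$, is the image of a line. These triples are edges of $G$. As $F$ is linear, the image of every other line meets each petal at most once, so it is also an edge of $G$. Hence $F\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
Suppose that $\lambda(G)\ge\lambda_0$, and restrict $G$ to the support of an optimum weighting. By Theorem \ref{local} with $\xi=0$, the result is $(t-1)$-partite. Its Lagrangian is therefore at most $\lambda_0$. Equality forces all parts to have weight $1/(t-1)$ and all triples meeting three parts to be edges.
\end{proof}

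\section{An application to Tur\'an numbers}

Fix a nonempty linear $3$-graph $F$ on $t\ge t_0$ points, and put $m=t-1$. Constants in this section may depend on $t$. Write $\partial_v\lambda$ for the partial derivative of $\lambda(G,\cdot)$ at a vertex $v$.

\subsection{Stability}

Theorem \ref{main} will follow from a minimum degree statement.

\begin{theo}\label{stab}
There is $\xi>0$ such that, for large $n$, every $H_t^F$-free $3$-graph on $n$ vertices with minimum degree at least $(3\lambda_0-\xi)n^2$ is $m$-partite.
\end{theo}

We first treat $3$-graphs that are already nearly $m$-partite. We then remove this restriction by a continuity argument, as Norin and Yepremyan do in \cite{NY}. A copy of $F$ in $G$ is {\em covered} if all pairs of its vertices are covered in $G$. A pair is {\em thin} if its codegree is less than $t^2$. A copy of $F$ extends greedily to $H_t^F$ if none of the pairs outside its lines is thin.

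\begin{lemma}\label{near}
There is $\eps>0$ with the following property. Let $\lambda(G,\vec y)\ge\lambda_0-\eps$ and $D(G,\vec y)\le\eps$. Suppose that either
\\{\rm(i)} $G$ has no covered copy of $F$, or
\\{\rm(ii)} $G$ is $H_t^F$-free, has at least $1/\eps$ vertices, and $\vec y$ is uniform.
\\Then the vertices with $\partial_v\lambda(G,\vec y)\ge3\lambda_0-\eps$ induce an $m$-partite subgraph.
\end{lemma}

\begin{proof}
Call these vertices {\em high}. In this proof $o(1)$ refers to $\eps\to0$. Take a partition attaining $D(G,\vec y)$. Its parts have weight $1/m+o(1)$, and the non-edges meeting three parts have total weight $o(1)$. Choose $K_i$ and $K_i'$ from the $i$th part according to $\vec y$, all independently. Put $K=\{K_1,\dots,K_m\}$ and $K'=\{K_1',\dots,K_m'\}$.

Call a copy of $F$ {\em good} if each of its pairs outside its lines forms an edge with some vertex of $K$. For any fixed set $Z$ of at most three vertices, the following hold with probability $1-o(1)$: all triples in $K\cup K'$ meeting three parts are edges, and $Z\cup K\cup K'$ spans no good copy of $F$. Under (i) the second statement always holds. Under (ii), with probability $1-o(1)$ no thin pair in $Z\cup K\cup K'$ forms an edge with a vertex of $K$, and this suffices.

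We use the following observation. A graph on $m$ or $m-2$ vertices, with at most $3m/2$ non-edges and no isolated vertex, has a matching that misses at most one vertex. Indeed, all but one of its vertices have degree at least $m/5$, and all but four have fewer than $m/3$ non-neighbours. Match the exceptional vertices greedily, beginning with one of least degree, and apply Dirac's theorem to the rest.

Fix $v$ and assume the two statements above for $Z=\{v\}$. Let $X$ be the number of edges of the link of $v$ inside $K$, and let $Y$ be the number of $i$ with $vK_iK_i'\in G$. Suppose that $X+Y/2\ge\binom{m-1}2$. Then the link has at most $3m/2$ non-edges in $K$.

Suppose that $vK_iK_i'\in G$. Remove $K_i$ from $K$, and then a vertex of least link degree. The link on the remaining set $K''$ has no isolated vertex. Map a line $abc$ to $vK_iK_i'$, and the other points to $K''$ so that the other lines through $a$ use the matching given by the observation. This is a good copy of $F$. Hence $Y=0$. In the same way the link has an isolated vertex in $K$, as otherwise $K\cup\{v\}$ spans a good copy. So the link in $K$ is exactly the complete graph on $K\setminus\{K_i\}$ for some $i$. In this situation we say that $v$ has {\em type $i$} for $K$.

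Thus, with probability $1-o(1)$, either $v$ has a type and $X+Y/2=\binom{m-1}2$, or $X+Y/2\le\binom{m-1}2-1/2$. If $v$ is high, then
$$\E(X+Y/2)=m^2\partial_v\lambda+o(1)\ge\binom{m-1}2-o(1),$$
so $v$ has a type with probability $1-o(1)$. It cannot have different types for two choices of $K$ that differ in one vertex. Passing from $K$ to $K'$ one vertex at a time, we see that its types for $K$ and $K'$ agree with probability $1-o(1)$. So one type $i(v)$ has probability $1-o(1)$.

Suppose that an edge $uvw$ of high vertices has $i(u)=i(v)$. Choose an outcome in which the two statements hold for $Z=\{u,v,w\}$ and these vertices have types $i(u),i(v),i(w)$. Take $m-2$ vertices of $K$ other than $K_{i(u)}$ and $K_{i(w)}$. The links of $u,v,w$ are complete on them. Mapping one line to $uvw$ and the other points to these vertices gives a good copy of $F$, a contradiction. So $v\mapsto i(v)$ is the required partition.
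\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Take $\eps$ from Lemma \ref{near} and $\xi\ll\min(\eps,t^{-4})$. Let $G$ be $H_t^F$-free on $n$ vertices. As in \cite{BIJ}, repeatedly delete all edges through a covered thin pair. At most $t^2n^2$ edges are lost, and the resulting $G'$ has no covered copy of $F$. An optimum weighting of least support has all pairs of its support covered \cite{FR}. So Theorem \ref{lag} gives $\lambda(G')\le\lambda_0$, and in particular
\begin{equation}\label{size}
|G|\le\lambda_0n^3+t^2n^2 .
\end{equation}

Now assume the degree condition, and let $\vec x$ be uniform. Then $\lambda(G',\vec x)>\lambda_0-\xi$. Let $\Omega$ be the connected component containing $\vec x$ of the set of weightings with $\lambda(G',\vec y)\ge\lambda_0-\xi$. For $\vec y\in\Omega$, moving a proportion $s$ of the weight to $v$ gives
$$(1-s)^3\lambda(G',\vec y)+s(1-s)^2\partial_v\lambda\le\lambda_0 .$$
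With $s=\sqrt\xi$, this shows that $\partial_v\lambda\le3\lambda_0+O(\sqrt\xi)$ for every $v$. Since $\sum_vy_v\partial_v\lambda\ge3\lambda_0-3\xi$, the vertices that are not high have total weight $O(\sqrt\xi/\eps)\le\eps/2$. By Lemma \ref{near}(i), the continuous function $D(G',\cdot)$ takes no value in $(\eps/2,\eps]$ on $\Omega$.

Among the maximizers of $\lambda(G',\cdot)$ on $\Omega$, choose $\vec z$ with least support $U$. Its value exceeds $\lambda_0-\xi$, so it is a local maximum among all weightings. If a pair were uncovered in $G'[U]$, then $\lambda$ would be linear, and hence constant, as weight moves between its two vertices. This would give a maximizer in $\Omega$ with smaller support. So $G'[U]$ covers all its pairs and is therefore $F$-free. Theorem \ref{local} gives $D(G',\vec z)\le\xi$.

As $\Omega$ is connected, $D(G',\vec x)\le\eps/2$, and so $D(G,\vec x)\le\eps$. All vertices of $G$ are high for $\vec x$. By Lemma \ref{near}(ii), $G$ is $m$-partite.
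\end{proof}

\subsection{Proof of Theorem \ref{main}}

The $3$-graph $T_3(n,m)$ has no $t$ pairwise covered vertices, so it is $H_t^F$-free. Let $G$ be $H_t^F$-free with $n$ vertices and at least $|T_3(n,m)|$ edges. While the current $3$-graph has $n'$ vertices and a vertex of degree less than $(3\lambda_0-\xi)n'^2$, delete that vertex. Since
$$|T_3(n',m)|-|T_3(n'-1,m)|=3\lambda_0n'^2+O(n'),$$
each deletion raises the excess over $|T_3(n',m)|$ by at least $\xi n'^2/2$. By (\ref{size}) this excess is $O(n'^2)$, so the process stops after boundedly many steps.

By Theorem \ref{stab} the final $3$-graph is $m$-partite, so its excess is at most $0$. Hence no vertex was deleted, and $G$ is $m$-partite. As $T_3(n,m)$ is the unique largest $m$-partite $3$-graph on $n$ vertices, $G\cong T_3(n,m)$. \qed

\medskip
{\bf Remarks.} Some lower bound on $t$ is necessary. The Fano plane has density $3/4>5/9$, and $\pi(PG(3,2))\ge27/32>39/49$ by \cite{Cio}. Our proof uses compactness and gives no explicit $t_0$. Linearity cannot be relaxed to codegrees at most $2$: Yan and Peng \cite{YP2} give a $3$-graph on $t$ vertices with Lagrangian above $\lambda_0$ and a pair of codegree $1$, and it contains no $3$-graph of order $t$ whose codegrees all equal $2$. We have not proved Conjecture \ref{con} for $r\ge4$. Lemma \ref{repair} uses the fact that a line with two unfilled points has at most one filled point, and this fails for larger $r$.

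\end{document}
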